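\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OM}{\overline{M}}
\newcommand{\OQ}{\overline{Q}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

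\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Isogenies and a counterexample to the uniform effective Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns lower bounds for N\'eron--Tate heights on subvarieties of abelian varieties, when both the subvariety and the abelian variety vary. We do three things.
\begin{enumerate}[(1)]
\item Given a polarized isogeny $A\to B$, we construct subvarieties of $A$ with trivial stabilizer whose essential minimum is controlled by the height of $B$ (cf. \S\ref{sec small}).
\item We show that most members of high level in a Hecke orbit have almost the largest Faltings height that their level allows (cf. \S\ref{sec hecke}).
\item We deduce that the essential minimum has no lower bound which is both linear in the Faltings height and optimal in the degree (cf. \S\ref{sec main}). This is our main result, and it disproves a conjecture of David--Philippon.
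\end{enumerate}
The counterexamples occur in every isogeny class of dimension at least $2$ over $\Qbar$, and for subvarieties of every positive dimension and codimension.

\subsection{The uniform effective Bogomolov conjecture}

Let $(A,L)$ be a principally polarized abelian variety of dimension $g$ over $\Qbar$, where $L$ is symmetric. The \emph{essential minimum} of a subvariety $X\subset A$ is
$$
\mu_L(X)=\inf\big\{t:\ \{x\in X(\Qbar):\wh h_L(x)\leq t\}\text{ is Zariski dense in }X\big\}.
$$
By Ullmo \cite{Ull} and Zhang \cite{Zha2}, it is positive unless $X$ is a torsion translate of an abelian subvariety. This theorem has been made quantitative in two directions.

The first is the dependence on the degree of $X$. David--Philippon \cite{DP1} bounded $\mu_L(X)$ from below by a negative power of $\deg_L(X)$ when $X$ is not a translate of an abelian subvariety. If $X$ has dimension $e$ and generates $A$, then taking preimages under multiplication maps shows that the best exponent to hope for is $-1/(g-e)$. For fixed $A$, Galateau \cite{Gal} reached this exponent up to logarithmic factors, under a hypothesis on the ordinary primes of $A$.

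The second is the dependence on $A$. For uniform bounds in the Mordell--Lang problem, one wants $\mu_L(X)$ to grow linearly with the stable Faltings height $\hF(A)$. David--Philippon \cite{DP2} obtained such a bound for powers of elliptic curves. After the work of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuh} on curves in Jacobians, Gao--Ge--K\"uhne \cite{GGK} treated the general case. Their result implies
\begin{equation}\label{gap}
\mu_L(X)\geq \epsilon(g,d)\max\{1,\hF(A)\},\qquad \epsilon(g,d)>0,
\end{equation}
whenever $X$ generates $A$, has finite stabilizer and has degree at most $d$. See Lin--Lu--Yap \cite[Thm. 1.1]{LLY} for this formulation and for a new proof.

The conjecture of David--Philippon \cite[Conj. 1.5]{DP2} asks for the best behavior in both directions at once. We need only the case of a simple abelian variety with a principal polarization, which we state in our own normalization.

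\begin{conj}\label{conj}
For every $g\geq2$ there is a constant $c(g)>0$ with the following property. If $(A,L)$ is a simple principally polarized abelian variety of dimension $g$ over $\Qbar$, and $X\subset A$ is a subvariety of dimension $e$ with $0<e<g$, then
$$
\mu_L(X)\geq c(g)\,\frac{\max\{1,\hF(A)\}}{\deg_L(X)^{1/(g-e)}}.
$$
\end{conj}

Our main theorem shows that this is false.

\begin{thm}[Theorem \ref{main}]\label{main intro}
Let $g>e>0$ be integers, and let $(B,M)$ be any principally polarized abelian variety of dimension $g$ over $\Qbar$. Then there are principally polarized abelian varieties $(A_n,L_n)$ isogenous to $B$, and smooth subvarieties $X_n\subset A_n$ of dimension $e$ whose degrees $d_n=\deg_{L_n}(X_n)$ tend to infinity, such that the following hold.
\begin{enumerate}[(1)]
\item The subvariety $X_n$ generates $A_n$, and its stabilizer is trivial.
\item For a constant $C(g)$ depending only on $g$,
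$$
\mu_{L_n}(X_n)\leq C(g)\,\frac{\max\{1,\hF(B)\}}{d_n^{1/(g-e)}}.
$$
\item As $n\to\infty$,
$$
\hF(A_n)=\Big(\frac{g}{2(g-e)}+o(1)\Big)\log d_n.
$$
\end{enumerate}
In particular, Conjecture \ref{conj} fails for every pair $(g,e)$.
\end{thm}

In fact, the factor $\max\{1,\hF(A)\}$ cannot be replaced by any function of $\hF(A)$ tending to infinity. The theorem also rules out the following variants.
\begin{enumerate}[(a)]
\item One may replace $\mu_L(X)$ by the normalized height of $X$, or $\hF(A)$ by a theta height. These changes affect only the constant, by \cite[Thm. 1.10]{Zha1} and \cite{Paz}.
\item One may replace $\deg_L(X)^{1/(g-e)}$ by the least degree of a divisor containing $X$. Our $X_n$ lies on a divisor of degree at most $g!\,d_n^{1/(g-e)}$.
\item One may use the height of $A/\Stab(X)$, or of the abelian subvariety generated by $X$. By (1), both varieties are equal to $A_n$ in our examples.
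\item One may consider powers of elliptic curves up to isogeny in place of simple abelian varieties, since $B$ is arbitrary.
\end{enumerate}

The failure in Theorem \ref{main intro} is by a logarithm of the degree. It does not contradict a bound with the optimal exponent and a constant depending on $A$. For simple $A$, it also leaves open the bound with exponent $-1/(g-e)-\epsilon$. For products, the latter bound fails as well (cf. Proposition \ref{product}).

\subsection{Small subvarieties from isogenies}

Let $(A,L)$ and $(B,M)$ be principally polarized. By a \emph{polarized isogeny of multiplier $N$}, we mean an isogeny $\varphi:A\to B$ such that $\varphi^*M$ is numerically equivalent to $L^{\otimes N}$. The first ingredient of Theorem \ref{main intro} is an upper bound in which the height of $A$ does not appear.

\begin{thm}[Theorem \ref{small}]\label{small intro}
Let $\varphi:(A,L)\to(B,M)$ be a polarized isogeny of multiplier $N\geq2$ in dimension $g$, and let $0<e<g$. Then $A$ is generated by a smooth subvariety $X$ of dimension $e$ with trivial stabilizer such that
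$$
\deg_L(X)=g!\,N^{g-e},\qquad
\mu_L(X)\leq C(g)\,\frac{\max\{1,\hF(B)\}}{N}.
$$
\end{thm}

The preimage of a fixed subvariety of $B$ already has degree and height of this size. However, it is stabilized by $\ker\varphi$, so it says nothing about variant (c). To remove the stabilizer, we pull back the theta function of $B$ and translate it by $N$-torsion points of $A$. This produces Mumford's theta coordinates \cite{Mum1} for $\varphi^*M$, and at every place they have the same supremum norm as the theta function of $B$. A bounded number of them define a finite morphism to projective space which is not invariant under any nonzero translation. We cut out $X$ by linear combinations of these sections whose coefficients are roots of unity.

\subsection{Heights in a Hecke orbit}

The second ingredient is the existence of polarized isogenies $A\to B$ for which $\hF(A)$ is much larger than $\hF(B)$. For a prime $p$, let $\CH_n$ be the set of subgroups of $B[p^n]$ obtained by reducing Lagrangian direct summands of the Tate module $T_pB$. For $H\in\CH_n$, the quotient $B/H$ has a principal polarization and a polarized isogeny of multiplier $p^n$ to $B$.

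\begin{thm}[Theorem \ref{hecke}]\label{hecke intro}
Assume that $B$ has potentially good reduction at every place above $p$. Then
$$
\frac{1}{\#\CH_n}\sum_{H\in\CH_n}\hF(B/H)=\frac{g}{2}\,n\log p+o(n).
$$
\end{thm}

Growth of this kind is known from the work of Szpiro--Ullmo \cite{SU} on elliptic curves and of Autissier \cite{Aut1} in higher dimension, and we claim no novelty for it. We include a short proof which needs no assumption of ordinary reduction. The use of Hodge--Tate theory to control the change of height under an isogeny goes back to Faltings \cite{Fal}; see also Fargues \cite{Far} and Kisin--Mocz \cite{KM}.

The closest earlier observation to Theorem \ref{main intro} that we know of concerns function fields of positive characteristic. There an isogeny of bounded degree can change the Faltings height drastically, and for this reason the height gap of \cite[Thm. 1.2]{LLY} is stated in terms of an isogenous abelian variety. Over number fields, the change is at most half the logarithm of the degree of the isogeny. It is therefore absorbed by the constant in \eqref{gap}, and matters only when the exact dependence on $d$ is prescribed.

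\subsection{Notations and terminology}

Varieties are defined over $\Qbar$ unless stated otherwise, and subvarieties are closed and irreducible. A principal polarization is always represented by a symmetric ample line bundle. We write $t_a$ for translation by $a$, and $\lambda_M(b)=t_b^*M\otimes M^{-1}$ for the polarization attached to $M$. A subvariety $X$ \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. Its \emph{stabilizer} is $\Stab(X)=\{a\in A:X+a=X\}$.

All heights are absolute and logarithmic. For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends one of the usual absolute values of $\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. The symbol $C(g)$ denotes a positive constant depending only on $g$, which may change from line to line.

\section{Small subvarieties}\label{sec small}

This section proves the following result.

\begin{thm}\label{small}
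Let $\varphi:(A,L)\to(B,M)$ be a polarized isogeny of multiplier $N\geq2$ in dimension $g$, and let $0<e<g$. Then there is a smooth subvariety $X\subset A$ of dimension $e$, which is a complete intersection of divisors in $|\varphi^*M|$, generates $A$, has trivial stabilizer, and satisfies
$$
\deg_L(X)=g!\,N^{g-e},\qquad
\mu_L(X)\leq C(g)\,\frac{\max\{1,\hF(B)\}}{N}.
$$
\end{thm}

We collect the facts about heights in \S\ref{sec heights}, choose the sections in \S\ref{sec theta}, and construct $X$ in \S\ref{sec construct}.

\subsection{Review of canonical heights}\label{sec heights}

Let $Q$ be a symmetric ample line bundle on an abelian variety $A$ over a number field $K$, rigidified at the origin. It has a canonical semipositive adelic metric \cite{Zha1}, and we write $\OQ$ for the resulting adelic line bundle. For each integer $m\geq1$, the rigidified isomorphism $[m]^*Q\simeq Q^{\otimes m^2}$ is an isometry at every place. Canonical metrics are compatible with pull-back by isogenies.

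For a subvariety $Y$ of dimension $k$, put
$$
h_{\OQ}(Y)=\frac{1}{[K:\QQ]}\,\OQ^{k+1}\cdot Y,
$$
after enlarging $K$ so that $Y$ is defined over it. We use three standard facts.

First, $h_{\OQ}(A)=0$, by the projection formula for $[2]$.

Second, let $F$ be a global section of $Q$ which does not vanish identically on $Y$, and assume $k\geq 1$. The induction formula \cite{CLT} reads
\begin{equation}\label{induction}
h_{\OQ}(\div(F|_Y))=h_{\OQ}(Y)+\sum_v n_v\int_{Y_v^\an}\log\|F\|_v\,c_1(\OQ)_v^k.
\end{equation}
Each measure here is positive, with total mass $\deg_Q(Y)$. Writing $\|F\|_{v,\sup}$ for the supremum on $A_v^\an$, we get
\begin{equation}\label{bezout}
h_{\OQ}(\div(F|_Y))\leq h_{\OQ}(Y)+\deg_Q(Y)\sum_v n_v\log\|F\|_{v,\sup}.
\end{equation}

Third, Zhang's theorem \cite[Thm. 1.10]{Zha1} bounds the sum of the $k+1$ successive minima of $\wh h_Q$ on $Y$ by $h_{\OQ}(Y)/\deg_Q(Y)$. These minima are non-negative, and the largest is $\mu_Q(Y)$. Hence
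\begin{equation}\label{zhang}
\mu_Q(Y)\leq \frac{h_{\OQ}(Y)}{\deg_Q(Y)}.
\end{equation}

\subsubsection*{The size of the theta function}

Let $(B,M)$ be principally polarized. Choose a generator $\theta$ of $H^0(B,M)$, put $\Theta=\div(\theta)$, and define
$$
\eta(B,M)=\sum_v n_v\log\|\theta\|_{v,\sup}.
$$
Almost all terms vanish. The sum does not depend on the field of definition, and by the product formula it does not depend on $\theta$ or on the rigidification.

The next lemma makes our bounds uniform in $B$. To disprove Conjecture \ref{conj} one can fix $B$, and then the lemma is not needed.

\begin{lem}\label{eta}
We have $\eta(B,M)\leq C(g)\max\{1,\hF(B)\}$.
\end{lem}

\begin{proof}
Work over a number field over which $B$ is semistable. Let $\nu_v=c_1(\OM)_v^g/g!$ be the canonical probability measure at $v$. For archimedean $v$ it is the Haar measure, and we let $\|\theta\|_{v,*}$ be the $L^2$-norm for it. For non-archimedean $v$, put $\|\theta\|_{v,*}=\|\theta\|_{v,\sup}$. The formula of de Jong--Shokrieh \cite[Thm. A]{dJS} states that
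$$
\hF(B)=\frac{2}{g!}\,h_{\OM}(\Theta)+2\sum_v n_v\Big(\log\|\theta\|_{v,*}-\int\log\|\theta\|_v\,d\nu_v\Big)-\kappa g,
$$
where $\kappa$ is an absolute constant determined by the normalization of $\hF$. By \eqref{induction} with $Y=B$, the first term cancels the integrals. Thus
\begin{equation}\label{key formula}
\sum_v n_v\log\|\theta\|_{v,*}=\frac12\big(\hF(B)+\kappa g\big).
\end{equation}

It remains to compare the two norms at an archimedean place $v$. Write $B_v(\CC)=\CC^g/\Gamma_v$, with coordinates in which the Riemann form is the standard hermitian form. Then $\Gamma_v$ has covolume $1$. Let $\rho_v$ be the length of its shortest nonzero vector. For any $x\in B_v(\CC)$, there is an entire function $u$ on $\CC^g$ with
$$
\|\theta(x+z)\|_v^2=|u(z)|^2\exp(-\pi|z|^2).
$$
The mean value inequality for $|u|^2$ gives
$$
\|\theta(x)\|_v^2\leq C(g)\int_{|z|\leq1}\|\theta(x+z)\|_v^2\,dz.
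$$
By packing balls of radius $\rho_v/2$, each point of $B_v(\CC)$ has at most $(1+2/\rho_v)^{2g}$ preimages in the unit ball. Since $\log(1+2/\rho_v)\leq 1+\rho_v^{-2}$, we obtain
$$
\log\|\theta\|_{v,\sup}\leq\log\|\theta\|_{v,*}+g\,\rho_v^{-2}+C(g).
$$
Finally, Masser's matrix lemma (see \cite{Aut2}) asserts that
$$
\sum_{v\mid\infty}n_v\,\rho_v^{-2}\leq C(g)\max\{1,\hF(B)\}.
$$
The lemma follows from these two inequalities and \eqref{key formula}.
\end{proof}

\subsection{Translates of the theta function}\label{sec theta}

From now on, $\varphi$ is as in Theorem \ref{small}. Put
$$
Q=\varphi^*M,\qquad H=\varphi(A[N])\subset B.
$$
Since $Q$ is numerically equivalent to $L^{\otimes N}$, we have $Q^g=g!\,N^g$, $\deg\varphi=N^g$ and $\ker\lambda_Q=A[N]$. The last group contains $\ker\varphi$. Therefore $H$ has order $N^g$. As a quotient of $A[N]$, it is generated by at most $2g$ elements.

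The line bundle $Q\otimes L^{\otimes(-N)}$ is symmetric and numerically trivial, so its square is trivial. Consequently
\begin{equation}\label{scaling}
\wh h_Q=N\,\wh h_L.
\end{equation}

\begin{lem}\label{sections}
For each $b\in H$, there is a section $s_b\in H^0(A,Q)$ with divisor $\varphi^*t_b^*\Theta$ such that
$$
\|s_b\|_{v,\sup}=\|\theta\|_{v,\sup}
$$
at every place $v$ of a common field of definition. Moreover, the divisors $t_b^*\Theta$ for $b\in H$ have no common point.
\end{lem}

\begin{proof}
Let $a\in A[N]$. Since $[N]\circ t_a=[N]$, we have an isometry
$$
w:\ t_a^*\OQ^{\otimes N^2}\simeq t_a^*[N]^*\OQ=[N]^*\OQ\simeq\OQ^{\otimes N^2}.
$$
Since $a\in\ker\lambda_Q$, there is also an isomorphism $u_a:t_a^*Q\to Q$. The isomorphisms $u_a^{\otimes N^2}$ and $w$ differ by an element of $\Qbar^\times$, and we rescale $u_a$ to make them equal. Then $u_a$ is an isometry at every place.

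Given $b\in H$, choose $a\in A[N]$ with $\varphi(a)=b$ and set $s_b=u_a(t_a^*\varphi^*\theta)$. This section has the required divisor. It has the required supremum norms because $\varphi\circ t_a$ is surjective.

The theta group of $Q$ permutes the lines spanned by the $s_b$, and it acts irreducibly on $H^0(A,Q)$ by \cite[\S1, Thm. 2]{Mum1}. Hence the $s_b$ span $H^0(A,Q)$. As $\mathrm{Pic}^0(A)$ is divisible, $Q$ is the $N$-th power of an ample line bundle. Since $N\geq2$, it is globally generated \cite[\S17]{Mum2}. So the $s_b$ have no common zero, which gives the last assertion.
\end{proof}

Using all $N^g$ sections would cost a term $\log N$ at the archimedean places, and this would cancel the gain we are looking for. We therefore select a bounded number of them.

\begin{lem}\label{select}
There are elements $b_1=0,b_2,\dots,b_r$ of $H$, with
$$r\leq (g+1)!+2g+1,$$
which generate $H$ and for which the divisors $t_{b_j}^*\Theta$ have no common point.
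\end{lem}

\begin{proof}
For $k=g,g-1,\dots,0$, we define a finite set $\CZ_k$ of subvarieties of $B$ of dimension $k$, starting with $\CZ_g=\{B\}$. For each $Z\in\CZ_k$, Lemma \ref{sections} gives an element $b_Z\in H$ with $Z\not\subset t_{b_Z}^*\Theta$. If $k\geq1$, let $\CZ_{k-1}$ consist of the irreducible components of the sets $Z\cap t_{b_Z}^*\Theta$ for $Z\in\CZ_k$.

Each divisor $t_{b_Z}^*\Theta$ is numerically equivalent to $M$. Thus
$$
\sum_{Z\in\CZ_{k-1}}\deg_M(Z)\leq\sum_{Z\in\CZ_k}\deg_M(Z)\leq\deg_M(B)=g!.
$$
So at most $(g+1)\cdot g!$ elements $b_Z$ are chosen. A point lying on all the divisors $t_{b_Z}^*\Theta$ would lie on a member of $\CZ_k$ for every $k$, by descending induction. For $k=0$ this contradicts the choice of $b_Z$. To finish, add $0$ and at most $2g$ generators of $H$ to the list.
\end{proof}

Write $s_j=s_{b_j}$. These sections have no common zero, so they define a morphism
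$$
f=(s_1:\cdots:s_r):A\lra\PP^{r-1},\qquad f^*\CO(1)\simeq Q.
$$

\begin{lem}\label{no translation}
If $a\in A(\Qbar)$ satisfies $f\circ t_a=f$, then $a=0$.
\end{lem}

\begin{proof}
The divisor $\div(s_1)=\varphi^*\Theta$ is the pull-back of a hyperplane by $f$, so it is invariant under $t_a$. This gives $t_{\varphi(a)}^*\Theta=\Theta$. As $M$ is principal, $\varphi(a)=0$. Hence $\varphi$ factors through an isogeny
$$
\varphi':A'=A/\langle a\rangle\lra B.
$$
Each rational function $s_j/s_1$ is invariant under $t_a$. It thus descends to a rational function on $A'$, with divisor $\varphi'^*(t_{b_j}^*\Theta-\Theta)$. In other words, $\lambda_M(b_j)$ lies in the kernel of the dual isogeny $\varphi'^\vee$. The $b_j$ generate $H$ and $\lambda_M$ is injective, so
$$
N^g=\#H\leq\deg\varphi'^\vee=\deg\varphi'=\frac{N^g}{\#\langle a\rangle}.
$$
Therefore $a=0$.
\end{proof}

\subsection{Construction of the subvariety}\label{sec construct}

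Put $c=g-e$. For a matrix $\xi=(\xi_{ij})\in\BA^{cr}(\Qbar)$, define
$$
F_i=\sum_{j=1}^r\xi_{ij}s_j\in H^0(A,Q),\qquad i=1,\dots,c.
$$
For $0\leq k\leq c$, let $Y_k(\xi)\subset A$ be the closed subscheme given by $F_1=\dots=F_k=0$.

\begin{prop}\label{general}
There is a dense open subset $U\subset\BA^{cr}$ such that the following hold for every $\xi\in U(\Qbar)$.
\begin{enumerate}[(1)]
\item For $0\leq k\leq c$, the scheme $Y_k(\xi)$ is smooth and irreducible of dimension $g-k$.
\item The subvariety $Y_c(\xi)$ generates $A$, and its stabilizer is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the incidence scheme
$$
I_k=\{(x,\xi)\in A\times\BA^{cr}:x\in Y_k(\xi)\}.
$$
The $s_j$ have no common zero, so $I_k$ is a vector bundle of rank $cr-k$ over $A$. In particular, it is smooth and irreducible. It surjects onto $\BA^{cr}$, because $Q$ is ample and $k<g$. By generic smoothness, there is a dense open set $U_0$ over which all the $Y_k(\xi)$ are smooth of dimension $g-k$. An ample divisor on a smooth connected projective variety of dimension at least $2$ is connected. By induction on $k$, this proves (1) on $U_0$.

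Let $\xi\in U_0(\Qbar)$ and $X=Y_c(\xi)$. If $\pi:A\to A''$ is a nonzero quotient and $D$ is an ample divisor on $A''$, then
$$
X\cdot Q^{e-1}\cdot\pi^*D=Q^{g-1}\cdot\pi^*D>0.
$$
So $\pi(X)$ is not a point, and $X$ generates $A$.

By adjunction, the canonical bundle of $X$ is $Q^{\otimes c}|_X$. Its top self-intersection number is $m=c^e\,Q^g>0$, which does not depend on $\xi$. A finite subgroup $G$ of $\Stab(X)$ acts freely on $X$. The quotient map $X\to X/G$ is then \'etale, so $\#G$ divides $m$. An algebraic subgroup of $A$ of positive dimension has finite subgroups of arbitrarily large order. It follows that $\Stab(X)$ is finite and contained in $A[m]$.

Now fix a nonzero $a\in A[m]$, and consider the open subset
$$
I_a'=\{(x,\xi)\in I_c:x+a\notin Y_c(\xi)\}
$$
of $I_c$. By Lemma \ref{no translation}, some $x\in A(\Qbar)$ has $f(x+a)\neq f(x)$. Take as first row of $\xi$ a linear form vanishing at $f(x)$ but not at $f(x+a)$, and take the other rows to be zero. Then $(x,\xi)\in I_a'$. Hence $I_a'$ is dense in $I_c$, and its image in $\BA^{cr}$ contains a dense open set $U_a$. For $\xi\in U_a(\Qbar)$, the point $a$ does not stabilize $Y_c(\xi)$. Let $U$ be the intersection of $U_0$ with the finitely many sets $U_a$.
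\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Matrices whose entries are roots of unity are Zariski dense in $\BA^{cr}$. Choose such a matrix $\xi$ in $U$, and put $Y_k=Y_k(\xi)$ and $X=Y_c$. Proposition \ref{general} gives the geometric properties of $X$, and
$$
\deg_L(X)=L^e\cdot Q^c=g!\,N^c.
$$

Work over a number field over which all the data are defined. By Lemma \ref{sections} and the triangle inequality,
$$
\|F_i\|_{v,\sup}\leq
\begin{cases}
\|\theta\|_{v,\sup}& \text{if } v\nmid\infty,\\
r\,\|\theta\|_{v,\sup}& \text{if } v\mid\infty.
\end{cases}
$$
Therefore
$$
\sum_v n_v\log\|F_i\|_{v,\sup}\leq\eta(B,M)+\log r.
$$
We have $\div(F_k|_{Y_{k-1}})=Y_k$, and $\deg_Q(Y_k)=Q^g$ for every $k$. Start from $h_{\OQ}(Y_0)=0$ and apply \eqref{bezout} for $k=1,\dots,c$. This yields
$$
h_{\OQ}(X)\leq c\,Q^g\,\big(\eta(B,M)+\log r\big).
$$
By \eqref{zhang} and \eqref{scaling},
\begin{equation}\label{explicit}
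\mu_L(X)=\frac{\mu_Q(X)}{N}\leq\frac{(g-e)\big(\eta(B,M)+\log r\big)}{N}.
\end{equation}
The theorem now follows from Lemma \ref{eta} and the bound on $r$ in Lemma \ref{select}.
\end{proof}

\section{Faltings heights in a Hecke orbit}\label{sec hecke}

In this section, we fix $(B,M)$ and estimate the Faltings heights of its quotients by Lagrangian subgroups of $p$-power order.

\subsection{Lagrangian quotients}\label{sec quotient}

Choose a number field $K$ over which $(B,M)$ is defined and $B$ is semistable. Choose a prime $p$ such that $B$ has good reduction at every place of $K$ above $p$.

Fix a generator of $\ZZ_p(1)$. The Weil pairing of $M$ is then a perfect alternating form on $T=T_pB$. A \emph{Lagrangian} is an isotropic direct summand $\Lambda\subset T$ of rank $g$. Let $H_n(\Lambda)$ be its image in $T/p^nT=B[p^n]$, and let $\CH_n$ be the finite set of all these images. The group $\Sp(T)$ acts transitively on Lagrangians, hence on $\CH_n$. The absolute Galois group of $K$ acts on $T$ by similitudes, so it permutes $\CH_n$.

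Let $H\in\CH_n$ and $N=p^n$, and let $\psi:B\to A=B/H$ be the quotient map. As $H$ is maximal isotropic in $B[N]$, there is a principal polarization $L$ on $A$ with $\psi^*L$ numerically equivalent to $M^{\otimes N}$ \cite[\S23]{Mum2}. Let $\varphi:A\to B$ be the isogeny with $\varphi\circ\psi=[N]$. The pull-backs of $\varphi^*M$ and $L^{\otimes N}$ by $\psi$ are both numerically equivalent to $M^{\otimes N^2}$. Hence $\varphi$ is a polarized isogeny of multiplier $N$.

\begin{thm}\label{hecke}
For $H\in\CH_n$, define $\Delta(H)$ by
$$
\hF(B/H)=\hF(B)+\Big(\frac{gn}{2}-\Delta(H)\Big)\log p.
$$
Then $\Delta(H)\geq0$, and
$$
\frac{1}{\#\CH_n}\sum_{H\in\CH_n}\Delta(H)=o(n)\qquad(n\to\infty).
$$
\end{thm}

\subsection{A local estimate}

Fix an embedding $\iota:\Qbar\to\CC_p$, and normalize the valuation by $\ord_p(p)=1$. Via $\iota$, the isogeny $\psi:B\to A=B/H$ extends to an isogeny of abelian schemes over $\CO_{\CC_p}$. Let $\omega_B$ and $\omega_A$ be their modules of invariant differentials, which are free of rank $g$. Put
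$$
\Delta_\iota(H)=\ord_p\det(\psi^*:\omega_A\to\omega_B).
$$
Since $\varphi\circ\psi=[p^n]$, we have
\begin{equation}\label{trivial}
0\leq\Delta_\iota(H)\leq gn.
\end{equation}

We need an elementary fact.

\begin{lem}\label{complement}
Let $V$ be a symplectic vector space of dimension $2g$ over a field of characteristic $0$. Every subspace $W\subset V$ of dimension $g$ has a Lagrangian complement.
\end{lem}

\begin{proof}
Write $W=W_0\oplus R$, where $R=W\cap W^\perp$ and $W_0$ is symplectic, say of dimension $2k$. Choose an isotropic subspace $R'\subset W_0^\perp$ in perfect duality with $R$. The orthogonal complement $W_1$ of $W_0\oplus R\oplus R'$ is symplectic, of dimension $2g-2k-2(g-2k)=2k$. Choose an isomorphism $W_1\to W_0$ which changes the sign of the form. The sum of its graph and $R'$ is isotropic, has dimension $g$, and meets $W$ trivially.
\end{proof}

\begin{prop}\label{local}
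For each fixed $\iota$,
$$
\frac{1}{\#\CH_n}\sum_{H\in\CH_n}\Delta_\iota(H)=o(n)\qquad(n\to\infty).
$$
\end{prop}

\begin{proof}
Let $G_B$ be the $p$-divisible group of $B$ over $\CO_{\CC_p}$. Cartier duality identifies $T^*=\Hom(T,\ZZ_p)$ with $\Hom(G_B,\mu_{p^\infty})$. The Hodge--Tate map is
$$
\alpha:T^*\lra\omega_B,\qquad u\longmapsto u^*(dz/z).
$$
By Tate \cite[\S4, Prop. 11]{Tat}, its linear extension
$$
\alpha_{\CC_p}:T^*\otimes\CC_p\lra\omega_B\otimes\CC_p
$$
is surjective.

For a Lagrangian $\Lambda$, let $u_1,\dots,u_g$ be a basis of its annihilator in $T^*$. Taking the determinant in a basis of $\omega_B$, put
$$
\delta(\Lambda)=\ord_p\det\big(\alpha(u_1),\dots,\alpha(u_g)\big)\in[0,\infty].
$$
This does not depend on either basis. We claim that
\begin{equation}\label{HT bound}
\Delta_\iota(H_n(\Lambda))\leq\delta(\Lambda)\qquad\text{for all }n\geq1.
\end{equation}
Indeed, $\psi$ identifies the Tate module of $A=B/H_n(\Lambda)$ with $T+p^{-n}\Lambda$. Each $u_i$ vanishes on $\Lambda$, so it takes integral values on this lattice. Thus $u_i=u_i'\circ\psi$ for a homomorphism $u_i':G_A\to\mu_{p^\infty}$, and $\alpha(u_i)$ lies in $\psi^*\omega_A$. Taking determinants gives \eqref{HT bound}.

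Next we show that $\delta$ is finite almost everywhere. Fix a Lagrangian $\Lambda_0$, and take $u_1,\dots,u_g$ as above for $\Lambda_0$. For $\gamma\in\Sp(T)$, we have $\delta(\gamma\Lambda_0)=\ord_pP(\gamma)$, where
$$
P(\gamma)=\det\big(\alpha_{\CC_p}(u_1\circ\gamma^{-1}),\dots,\alpha_{\CC_p}(u_g\circ\gamma^{-1})\big).
$$
This formula defines a regular function on $\Sp_{2g}$ over $\CC_p$. As $\gamma$ runs through $\Sp_{2g}(\CC_p)$, the span of the $u_i\circ\gamma^{-1}$ runs through all Lagrangian subspaces of $T^*\otimes\CC_p$. By Lemma \ref{complement}, one of them is complementary to $\ker\alpha_{\CC_p}$. Hence $P\neq0$.

Write $P=\sum_jc_jP_j$, where the $c_j\in\CC_p$ are linearly independent over $\QQ_p$ and the $P_j$ are nonzero regular functions defined over $\QQ_p$. Every zero of $P$ in $\Sp(T)$ is a zero of $P_1$. The variety $\Sp_{2g}$ is smooth and geometrically irreducible, so these zeros form a set of Haar measure $0$ in $\Sp(T)$.

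The map $\gamma\mapsto H_n(\gamma\Lambda_0)$ sends the Haar probability measure $d\gamma$ to the uniform measure on $\CH_n$. By \eqref{trivial} and \eqref{HT bound},
$$
0\leq\frac{1}{n\,\#\CH_n}\sum_{H\in\CH_n}\Delta_\iota(H)
\leq\int_{\Sp(T)}\min\Big\{g,\frac{\delta(\gamma\Lambda_0)}{n}\Big\}\,d\gamma.
$$
The integral tends to $0$ by dominated convergence.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Theorem \ref{hecke}]
Every $H\in\CH_n$ is defined over $K_n=K(B[p^n])$. Faltings' isogeny formula \cite[\S4, Lem. 5]{Fal} gives
$$
\hF(B/H)=\hF(B)+\frac12\log\deg\psi-\frac{1}{[K_n:\QQ]}\log\#\,\mathrm{coker}(\psi^*),
$$
where $\psi^*$ is the map on invariant differentials of the N\'eron models over $\CO_{K_n}$. Here $\deg\psi=p^{gn}$. The cokernel is killed by $p^n$, so it is supported above $p$. Consequently
$$
\Delta(H)=\frac{1}{[K_n:\QQ]}\sum_{\iota:K_n\to\CC_p}\Delta_\iota(H)\geq0,
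$$
where each $\iota$ is extended to $\Qbar$ in any way.

For $\sigma\in\mathrm{Gal}(K_n/K)$, we have $\Delta_{\iota\circ\sigma}(H)=\Delta_\iota(\sigma H)$, and $\sigma$ permutes $\CH_n$. Therefore the average of $\Delta_\iota$ over $\CH_n$ depends only on $\iota|_K$. The average of $\Delta$ over $\CH_n$ is thus the mean of $[K:\QQ]$ such averages, for embeddings which can be fixed independently of $n$. Each of them is $o(n)$ by Proposition \ref{local}.
\end{proof}

\section{The counterexamples}\label{sec main}

We combine the two ingredients in \S\ref{sec proof}. In \S\ref{sec consequences} we draw consequences for the constant in \eqref{gap}, and in \S\ref{sec remains} we describe what is left open.

\subsection{Proof of the main theorem}\label{sec proof}

\begin{thm}[Theorem \ref{main intro}]\label{main}
Let $g>e>0$, and let $(B,M)$ be a principally polarized abelian variety of dimension $g$ over $\Qbar$. Then there are principally polarized abelian varieties $(A_n,L_n)$ isogenous to $B$, and smooth generating subvarieties $X_n\subset A_n$ of dimension $e$ with trivial stabilizer, such that $d_n=\deg_{L_n}(X_n)\to\infty$ and
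$$
\mu_{L_n}(X_n)\,d_n^{1/(g-e)}\leq C(g)\max\{1,\hF(B)\},
\qquad
\lim_{n\to\infty}\frac{\hF(A_n)}{\log d_n}=\frac{g}{2(g-e)}.
$$
In particular, Conjecture \ref{conj} fails for every pair $(g,e)$.
\end{thm}

\begin{proof}
Take $p$ as in \S\ref{sec quotient}. For each $n\geq1$, choose $H_n\in\CH_n$ minimizing $\Delta$, and put $A_n=B/H_n$. Theorem \ref{hecke} gives
\begin{equation}\label{height An}
\hF(A_n)=\frac g2\,n\log p+o(n).
\end{equation}
By \S\ref{sec quotient}, there are a principal polarization $L_n$ on $A_n$ and a polarized isogeny $(A_n,L_n)\to(B,M)$ of multiplier $p^n$. Theorem \ref{small} provides a smooth generating subvariety $X_n\subset A_n$ of dimension $e$ with trivial stabilizer such that
\begin{equation}\label{data Xn}
d_n=g!\,p^{n(g-e)},\qquad
\mu_{L_n}(X_n)\leq C(g)\,\frac{\max\{1,\hF(B)\}}{p^n}.
\end{equation}
The two displayed assertions follow from \eqref{height An} and \eqref{data Xn}.

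Simple principally polarized abelian varieties over $\Qbar$ exist in every dimension $g\geq2$. For instance, by Zarhin \cite{Zar}, one can take the Jacobian of $y^2=u(x)$ for any $u\in\QQ[x]$ of degree $2g+1$ with Galois group $S_{2g+1}$. If $B$ is simple, then so is every $A_n$, and
$$
\frac{\mu_{L_n}(X_n)\,d_n^{1/(g-e)}}{\max\{1,\hF(A_n)\}}=O\Big(\frac1{\log d_n}\Big)\lra0.
$$
Hence the constant $c(g)$ of Conjecture \ref{conj} does not exist.
\end{proof}

\begin{remark}
The choice of $H_n$ is not special. By Theorem \ref{hecke} and Markov's inequality, the proportion of $H\in\CH_n$ with $\Delta(H)\leq gn/4$ tends to $1$. Any sequence of such subgroups gives a counterexample when $B$ is simple.
\end{remark}

\subsection{The constant in the height gap}\label{sec consequences}

Let $\epsilon_{\rm s}(g,e,d)$ be the infimum of
$$
\frac{\mu_L(X)}{\max\{1,\hF(A)\}}
$$
over all simple principally polarized $(A,L)$ of dimension $g$ and all subvarieties $X\subset A$ of dimension $e$ and degree at most $d$. For $0<e<g$, it is positive by \eqref{gap}.

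\begin{cor}
Let $g>e>0$. For all sufficiently large $d$,
$$
\epsilon_{\rm s}(g,e,d)\leq\frac{C(g)}{d^{1/(g-e)}\log d}.
$$
\end{cor}

\begin{proof}
Fix a simple $B$ and a prime $p$ as above, depending only on $g$. Take $n$ maximal with $d_n\leq d$. Then $d<p^{g-e}d_n$, so $p^n\geq d^{1/(g-e)}/C(g)$. Now apply \eqref{height An} and \eqref{data Xn}.
\end{proof}

Without simplicity, the loss can be a power of the degree. The reason is a different one: the factors of $A$ can have very different heights.

\begin{prop}\label{product}
Let $g\geq4$. There are principally polarized abelian varieties $(A,L)$ of dimension $g$, and smooth generating subvarieties $X\subset A$ of codimension $2$ with trivial stabilizer and arbitrarily large degree, such that
$$
\mu_L(X)\leq C(g)\,\frac{\max\{1,\hF(A)\}}{\deg_L(X)}.
$$
\end{prop}

\begin{proof}
Fix a principally polarized abelian surface $(A',L')$, and let $X'\subset A'$ be a curve given by Theorem \ref{small} for the isogeny $[2]$. Let $(A'',L'')$ be principally polarized of dimension $g-2\geq2$, with $h=\hF(A'')$ large. Put $m=\lceil\sqrt h\,\rceil$. The isogeny $[m]$ has multiplier $m^2$, so Theorem \ref{small} gives a divisor $X''\subset A''$ with
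$$
\deg_{L''}(X'')=(g-2)!\,m^2,\qquad \mu_{L''}(X'')\leq C(g).
$$
Take $A=A'\times A''$ with the product polarization, and $X=X'\times X''$. Then $X$ is smooth, generates $A$ and has trivial stabilizer. Its degree is $m^2$ times a constant depending only on $g$. Moreover,
$$
\mu_L(X)\leq\mu_{L'}(X')+\mu_{L''}(X'')\leq C(g),
$$
while $\hF(A)=\hF(A')+h\geq m^2/2$ for large $h$. This proves the proposition.
\end{proof}

\subsection{What remains open}\label{sec remains}

Let $h_{\min}(A,L)$ be the infimum of $\hF(B)$ over all polarized isogenies $(A,L)\to(B,M)$. Composing with $[2]$ if necessary, we may assume that the multiplier is at least $2$. Theorem \ref{small} then gives, for every $(A,L)$ and every $0<e<g$,
$$
\inf_X\ \mu_L(X)\deg_L(X)^{1/(g-e)}\leq C(g)\max\{1,h_{\min}(A,L)\},
$$
where $X$ runs through the smooth generating subvarieties of dimension $e$ with trivial stabilizer. Thus, up to a constant, $\max\{1,h_{\min}(A,L)\}$ is the largest factor that could take the place of $\max\{1,\hF(A)\}$ in Conjecture \ref{conj}. Another possible correction is to keep the Faltings height and divide the bound by $\log(2\deg_L(X))$. We neither prove nor disprove these two corrected statements for simple $A$.

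\end{document}
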